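\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[Friedlander's inequality for differential forms]
{Friedlander's inequality for differential forms and Maxwell eigenvalues on domains of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_k$ be the Dirichlet eigenvalues of a bounded Lipschitz domain in $\R^n$, and let $\alpha^{(p)}_j$ be the positive eigenvalues of $\delta d$ on $p$-forms, with absolute or relative boundary conditions. We prove that
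\[
\alpha^{(p)}_{\binom{n-1}{p}k}\leq\lambda_k
\qquad\text{for all }k\geq1\text{ and }0\leq p\leq n-1.
\]
The binomial coefficient is optimal. For functions this is Friedlander's inequality. For the Maxwell operator in $\R^3$ it reads $\alpha_{2k}\leq\lambda_k$, however many boundary components there are. We also prove the inequality for mixed boundary conditions, on arbitrary bounded open sets, and, with a gain due to curvature, in hyperbolic space.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded connected Lipschitz domain with Dirichlet eigenvalues
\[
0<\lambda_1\leq\lambda_2\leq\cdots.
\]
For $0\leq p\leq n-1$, impose either absolute or relative boundary conditions on $p$-forms, and let
\[
0<\alpha^{(p)}_1\leq\alpha^{(p)}_2\leq\cdots
\]
be the positive eigenvalues of $\delta d$, repeated according to multiplicity. These are the eigenvalues of the Hodge Laplacian on coexact $p$-forms. Harmonic forms are not counted.

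For $p=0$ and the absolute condition, $\alpha^{(0)}_k$ is the Neumann eigenvalue $\mu_{k+1}$, where $\mu_1=0$. Friedlander proved that $\mu_{k+1}\leq\lambda_k$ on $C^1$ domains \cite{Friedlander}, and Filonov gave a short proof of the strict inequality that covers Lipschitz domains \cite{Filonov}. Mazzeo extended Friedlander's theorem to hyperbolic space \cite{Mazzeo}. Unlike the stronger inequalities of Payne and of Levine and Weinberger for convex domains \cite{Payne,LevineWeinberger}, these results put no restriction on the shape or the topology of $\Omega$.

Less is known in the intermediate degrees. Guerini and Savo showed that on smooth convex domains the first eigenvalue is monotone in the degree, which gives $\alpha_1^{(p)}\leq\lambda_1$ \cite{GueriniSavo}. Related estimates for convex domains are due to Pauly \cite{Pauly}. The basic example is $n=3$, $p=1$ with the relative condition. This is the Maxwell problem with perfectly conducting walls,
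\begin{equation}\label{eq:maxwell}
\curl\curl E=\alpha E\quad\text{in }\Omega,
\qquad
\nu\times E=0\quad\text{on }\partial\Omega.
\end{equation}
Rohleder compared its higher eigenvalues with the Dirichlet ones \cite{RohlederCurl}, using the method he had introduced for planar domains \cite{RohlederPlanar}. When $\partial\Omega$ has $g+1$ components there are $g$ static modes, and for the positive eigenvalues his argument gives
\begin{equation}\label{eq:rohleder}
\alpha^{(1)}_{2k+1-g}\leq\lambda_k
\qquad\text{if }2k\geq g.
\end{equation}
Fries, Goffeng, and Miranda recast this method in terms of the de~Rham complex \cite{FGM}.

To see its limits, put
\[
N_D(s):=\#\{j:\lambda_j\leq s\},
\qquad
N_p(s):=\#\{j:\alpha^{(p)}_j\leq s\},
\]
and let $h_p$ be the dimension of the space of harmonic $p$-forms. Testing the Hodge Laplacian on forms whose coefficients are Dirichlet eigenfunctions yields
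\begin{equation}\label{eq:hodge-minmax}
h_p+N_{p-1}(s)+N_p(s)\geq\binom npN_D(s).
\end{equation}
The harmonic forms use up part of the right-hand side, which causes the loss of $g$ in \eqref{eq:rohleder}. Moreover, to isolate $N_p$ one needs an upper bound in a neighbouring degree, and this is available only when that degree carries the Dirichlet spectrum itself. The works above therefore leave the following question open.

\begin{problem}\label{prob:main}
Does Friedlander's inequality hold in each degree separately, with the index predicted by Weyl's law and with no topological correction? In other words, is $N_p(s)\geq\binom{n-1}{p}N_D(s)$ for all $s>0$ on every bounded Lipschitz domain?
\end{problem}

Our main theorem answers this question affirmatively.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded connected Lipschitz domain and let $0\leq p\leq n-1$. For both the absolute and the relative boundary condition,
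\begin{equation}\label{eq:main}
\alpha^{(p)}_{\binom{n-1}{p}k}\leq\lambda_k
\qquad\text{for every }k\geq1.
\end{equation}
If $k=1$ or $\lambda_{k-1}<\lambda_k$, the inequality is strict, except for the relative condition with $p=0$ and the absolute condition with $p=n-1$.
\end{theorem}

In the two exceptional cases the two spectra coincide. For the Maxwell problem \eqref{eq:maxwell} we obtain
\begin{equation}\label{eq:maxwell-result}
\alpha^{(1)}_{2k}\leq\lambda_k\quad(k\geq1),
\qquad
\alpha^{(1)}_2<\lambda_1,
\end{equation}
for every value of $g$. This improves \eqref{eq:rohleder} as soon as $g\geq2$. For $g\geq3$, even the bound $\alpha_1^{(1)}\leq\lambda_1$ does not follow from \eqref{eq:rohleder}. When the boundary is connected, Rohleder's index is larger than ours by one. We do not decide whether this extra unit persists for $g\geq1$.

The coefficient $\binom{n-1}{p}$ cannot be increased. On the cube $(0,\pi)^n$, separation of variables turns $d$ into exterior multiplication by a frequency vector $\ell$ with nonnegative integer entries. If all entries are positive, this map has rank $\binom{n-1}{p}$ on $p$-forms, and its nonzero singular values equal $|\ell|$. Hence $N_p(s)=\binom{n-1}{p}N_D(s)+O(s^{(n-1)/2})$ on the cube.

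Inequality \eqref{eq:main} is a special case of a more general statement. For $a\geq0$, let $M_a$ be $\R\times\R^{n-1}$ with coordinates $(r,y)$ and metric
\[
dr^2+e^{2ar}|dy|^2.
\]
This is Euclidean space if $a=0$ and hyperbolic space of curvature $-a^2$ if $a>0$. Let $\Omega\subset M_a$ be any nonempty bounded open set. We call a subspace
\[
\V\subset\{\eta\in L^2(\Omega;\Lambda^p):d\eta\in L^2(\Omega;\Lambda^{p+1})\}
\]
\emph{admissible} if it is closed in the graph norm of $d$, contains $C_c^\infty(\Omega;\Lambda^p)$, and is stable under multiplication by functions in $C^\infty(M_a)$. The largest such space gives the absolute condition. The smallest, which is the closure of $C_c^\infty(\Omega;\Lambda^p)$, gives the relative condition. Mixed conditions are admissible as well. Set $\N:=\{h\in\V:dh=0\}$ and
\[
\alpha_j(\V):=
\inf_{\substack{L\subset\V\cap\N^\perp\\ \dim L=j}}\
\max_{0\neq\eta\in L}\frac{\|d\eta\|^2}{\|\eta\|^2}.
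\]

\begin{theorem}\label{thm:general}
Let $\Omega\subset M_a$ be a nonempty bounded open set with Dirichlet eigenvalues $\lambda_k$, and let $\V$ be an admissible space of $p$-forms, $0\leq p\leq n-1$. Then
\begin{equation}\label{eq:general}
\alpha_{\binom{n-1}{p}k}(\V)\leq\lambda_k-p(n-1-p)a^2
\qquad\text{for every }k\geq1.
\end{equation}
\end{theorem}

For $p=0$ and the absolute condition, this contains the inequalities of Friedlander and Mazzeo in these spaces. For the Maxwell operator in hyperbolic three-space of curvature $-1$, it gives $\alpha^{(1)}_{2k}\leq\lambda_k-1$.

\subsection{Proof strategy}

In Filonov's proof, a plane wave is added to the span of the first $k$ Dirichlet eigenfunctions \cite{Filonov}. Plane waves already appear in \cite{Friedlander}, and their horospherical counterparts in \cite{Mazzeo}. We regard a plane wave as an exponential times a closed $0$-form. In degree $p$ we multiply the whole kernel $\N$ by an exponential $e^{\sigma r}$, as in the Witten deformation of the de~Rham complex \cite{Witten}. The space $e^{\sigma r}\N$ is infinite-dimensional when $p\geq1$. A homotopy argument shows that in the min--max principle it nevertheless accounts for exactly the kernel, harmonic forms included.

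To this space we add Dirichlet eigenfunctions multiplied by the $\binom{n-1}{p}$ coordinate forms that do not contain $dr$. For a suitable $\sigma$, the cross terms between the two spaces combine with the remaining terms into minus a perfect square. The sum is therefore a trial space of the required size.

The use of vector-valued Dirichlet trial functions together with the div--curl identity comes from \cite{RohlederPlanar,RohlederCurl,FGM}. What is new is the twisted kernel, the way it is counted in Lemma~\ref{lem:counting}, and the identity of Proposition~\ref{prop:square}.

\subsection{Paper organization}

Section~\ref{sec:counting} contains the counting lemma. Section~\ref{sec:square} establishes the identity and deduces Theorem~\ref{thm:general}, together with a corollary for the Hodge Laplacian. Section~\ref{sec:strict} completes the proof of Theorem~\ref{thm:main}.

\section{Twisted closed forms and a counting lemma}\label{sec:counting}

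In this section and the next, $\Omega$ and $\V$ are as in Theorem~\ref{thm:general}. Forms are complex-valued, and inner products are linear in the first argument.

The quadratic form $\|d\eta\|^2$ on $\V$ is closed and densely defined in $L^2(\Omega;\Lambda^p)$. It defines a nonnegative self-adjoint operator $A$ with kernel $\N$, and the numbers $\alpha_j(\V)$ are the min--max values of $A$ on $\N^\perp$. For $s>0$, write
\[
\mathfrak t_s[\eta]:=\|d\eta\|^2-s\|\eta\|^2,
\qquad\eta\in\V.
\]
If $\sigma\in\C$ and $\omega\in e^{\sigma r}\N$, then $\omega\in\V$ and
\begin{equation}\label{eq:twisted}
d\omega=\sigma\,dr\wedge\omega.
\end{equation}
Since $|dr|=1$, it follows that $\mathfrak t_s\leq0$ on $e^{\sigma r}\N$ whenever $|\sigma|^2\leq s$.

\begin{lemma}\label{lem:counting}
Let $s>0$ and $|\sigma|^2\leq s$. Suppose that $\W\subset\V$ is a subspace of finite dimension $m\geq1$ such that
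\[
\W\cap e^{\sigma r}\N=\{0\}
\qquad\text{and}\qquad
\mathfrak t_s\leq0\ \text{ on }\ \W+e^{\sigma r}\N.
\]
Then $\alpha_m(\V)\leq s$.
\end{lemma}

\begin{proof}
Suppose that $\alpha_m(\V)>s$, and let $P$ be the spectral projection of $A$ for the interval $[0,s]$. Below $\alpha_m(\V)$, the spectrum of $A$ on $\N^\perp$ consists of at most $m-1$ eigenvalues, counted with multiplicity. Hence
\[
\ran P=\N\oplus\E,
\qquad\dim\E\leq m-1,
\]
and there is $s'>s$ such that $\|d\eta\|^2\geq s'\|(1-P)\eta\|^2$ for all $\eta\in\V$. In particular,
\begin{equation}\label{eq:bounded-below}
\mathfrak t_s[\eta]\leq0
\quad\Longrightarrow\quad
\|P\eta\|^2\geq\Bigl(1-\frac{s}{s'}\Bigr)\|\eta\|^2.
\end{equation}

For $0\leq t\leq1$, define
\[
T_t:\N\longrightarrow\ran P,
\qquad
T_th:=P(e^{t\sigma r}h),
\]
where both spaces carry the $L^2$ norm. The function $r$ is bounded on $\Omega$, so $T_t$ is continuous in $t$ in the operator norm. Since $\mathfrak t_s\leq0$ on $e^{t\sigma r}\N$, the estimate \eqref{eq:bounded-below} shows that every $T_t$ is bounded below. Thus $T_t$ is injective and semi-Fredholm. The index of a semi-Fredholm operator is locally constant \cite[Chapter~IV, \S5]{Kato}, and $T_0$ is the inclusion of $\N$. Therefore $\ran T_1$ has codimension $\dim\E$ in $\ran P$.

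On the other hand, \eqref{eq:bounded-below} shows that $P$ is injective on the direct sum $\W+e^{\sigma r}\N$. So $P\W$ has dimension $m$ and meets $\ran T_1$ only in $0$. This forces $m\leq\dim\E$, a contradiction.
\end{proof}

\section{A completed square and the comparison in every degree}\label{sec:square}

Call a form \emph{horizontal} if it does not contain $dr$. Each $p$-form can be written uniquely as
\[
\eta=\eta'+dr\wedge\eta'',
\]
with $\eta'$ and $\eta''$ horizontal of degrees $p$ and $p-1$. Let $d_y$, $\delta_y$ and $\nabla_y$ be the Euclidean exterior derivative, codifferential and gradient in the variable $y$. From now on, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ denote the \emph{Euclidean} pointwise norm and inner product of horizontal forms, while $\|\cdot\|$ remains the $L^2$ norm of $M_a$. Forms of degree $-1$ are zero.

Put
\[
\beta:=\frac{(n-1-2p)a}{2},
\qquad
\beta_0:=\frac{(n-1)a}{2},
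\qquad
d\rho:=e^{2\beta r}\,dr\,dy.
\]
Then $\beta+pa=\beta_0$ and $\beta_0^2-\beta^2=p(n-1-p)a^2$. We have
\[
d\eta=d_y\eta'+dr\wedge(\partial_r\eta'-d_y\eta'').
\]
The volume element is $e^{2\beta_0r}dr\,dy$, and the squared Riemannian length of a horizontal $q$-form is $e^{-2qar}$ times its squared Euclidean length. Consequently,
\begin{equation}\label{eq:norms}
\begin{aligned}
\|\eta\|^2&=\int_\Omega\bigl(|\eta'|^2+e^{2ar}|\eta''|^2\bigr)\,d\rho,\\
\|d\eta\|^2&=\int_\Omega\bigl(|\partial_r\eta'-d_y\eta''|^2+e^{-2ar}|d_y\eta'|^2\bigr)\,d\rho.
\end{aligned}
\end{equation}

We shall also use that, for $b\in\R$ and $v\in H^1_0(\Omega)$,
\begin{equation}\label{eq:conjugation}
\int_\Omega|\partial_r(e^{-br}v)|^2e^{2br}\,dr\,dy
=\int_\Omega\bigl(|\partial_rv|^2+b^2|v|^2\bigr)\,dr\,dy.
\end{equation}
This holds because the mixed term is the integral of $-b\,\partial_r|v|^2$. Taking $b=\beta_0$ shows that $\lambda_1>\beta_0^2$.

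Let $I$ range over the $\binom{n-1}{p}$ increasing multi-indices of length $p$ in $\{1,\dots,n-1\}$. To a family $u=(u_I)$ of functions in $H^1_0(\Omega)$ we associate the horizontal form
\[
W_u:=e^{par}\sum_Iu_I\,dy^I.
\]
It is a limit in the graph norm of forms in $C_c^\infty(\Omega;\Lambda^p)$, so it belongs to $\V$.

\begin{proposition}\label{prop:square}
Let $\lambda>\beta_0^2$, and set
\begin{equation}\label{eq:parameters}
s:=\lambda-p(n-1-p)a^2,
\qquad
\sigma:=-\beta+i\sqrt{\lambda-\beta_0^2}.
\end{equation}
Then $|\sigma|^2=s$. For every family $u=(u_I)$ in $H^1_0(\Omega)$ and every $\omega\in e^{\sigma r}\N$,
\begin{equation}\label{eq:square}
\begin{aligned}
\mathfrak t_s[W_u+\omega]
={}&\sum_I\bigl(\|du_I\|^2-\lambda\|u_I\|^2\bigr)\\
&-\int_\Omega\bigl|e^{-ar}\delta_yW_u+\sigma e^{ar}\omega''\bigr|^2\,d\rho.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Since $s-\beta^2=\lambda-\beta_0^2$, we have
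\begin{equation}\label{eq:sigma}
|\sigma|^2=s,
\qquad
\sigma^2+2\beta\sigma+s=0.
\end{equation}
For fixed $\omega$, both sides of \eqref{eq:square} are continuous in $u$ with respect to the $H^1$ norm. We may therefore assume that $W:=W_u$ is smooth and compactly supported in $\Omega$.

In components, \eqref{eq:twisted} says that
\begin{equation}\label{eq:components}
d_y\omega'=0,
\qquad
\partial_r\omega'-d_y\omega''=\sigma\omega'
\end{equation}
in the sense of distributions on $\Omega$. Inserting this in \eqref{eq:norms} gives
\begin{multline*}
\mathfrak t_s[W+\omega]
=\int_\Omega\Bigl(|\partial_rW+\sigma\omega'|^2+e^{-2ar}|d_yW|^2\\
-s|W+\omega'|^2-se^{2ar}|\omega''|^2\Bigr)\,d\rho.
\end{multline*}
The terms in $|\omega'|^2$ cancel by the first relation in \eqref{eq:sigma}.

To handle the cross terms, test the second equation in \eqref{eq:components} against $e^{2\beta r}W$. This yields
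\[
\int_\Omega\langle\omega',\partial_rW\rangle\,d\rho
=-(\sigma+2\beta)\int_\Omega\langle\omega',W\rangle\,d\rho
-\int_\Omega\langle\omega'',\delta_yW\rangle\,d\rho.
\]
No boundary condition on $\omega$ is used here. By the second relation in \eqref{eq:sigma}, the cross terms therefore equal
\[
2\re\int_\Omega\bigl(\sigma\langle\omega',\partial_rW\rangle-s\langle\omega',W\rangle\bigr)\,d\rho
=-2\re\int_\Omega\langle\sigma\omega'',\delta_yW\rangle\,d\rho.
\]

For each fixed $r$, the Euclidean div--curl identity for compactly supported forms reads
\[
\int_{\R^{n-1}}|d_yW|^2\,dy
=\int_{\R^{n-1}}\bigl(|\nabla_yW|^2-|\delta_yW|^2\bigr)\,dy.
\]
The weights depend only on $r$, so we arrive at
\begin{align*}
\mathfrak t_s[W+\omega]
={}&\int_\Omega\bigl(|\partial_rW|^2+e^{-2ar}|\nabla_yW|^2-s|W|^2\bigr)\,d\rho\\
&-\int_\Omega\bigl(e^{-2ar}|\delta_yW|^2
+2\re\langle\sigma\omega'',\delta_yW\rangle
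+e^{2ar}|\sigma\omega''|^2\bigr)\,d\rho.
\end{align*}
The second integrand is the square in \eqref{eq:square}.

Finally, put $v_I:=e^{\beta_0r}u_I$. The coefficients of $W$ are $e^{-\beta r}v_I$. By \eqref{eq:conjugation} with $b=\beta$, the first integral equals
\[
\sum_I\int_\Omega\bigl(|\partial_rv_I|^2+e^{-2ar}|\nabla_yv_I|^2-(s-\beta^2)|v_I|^2\bigr)\,dr\,dy.
\]
Since $s-\beta^2=\lambda-\beta_0^2$, formula \eqref{eq:conjugation} with $b=\beta_0$ identifies this with $\sum_I(\|du_I\|^2-\lambda\|u_I\|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Define $s$ and $\sigma$ by \eqref{eq:parameters} with $\lambda=\lambda_k$. Let $F$ be the span of orthonormal Dirichlet eigenfunctions $\phi_1,\dots,\phi_k$ for $\lambda_1,\dots,\lambda_k$, and set
\begin{equation}\label{eq:trial}
\W:=\{W_u:u_I\in F\text{ for all }I\}.
\end{equation}
This space has dimension $\binom{n-1}{p}k$. By Proposition~\ref{prop:square}, $\mathfrak t_s\leq0$ on $\W+e^{\sigma r}\N$.

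Suppose that $W\in\W\cap e^{\sigma r}\N$. As $W$ is horizontal, \eqref{eq:components} gives $\partial_r(e^{-\sigma r}W)=0$ in $\Omega$. The coefficients of $W$ lie in $H^1_0(\Omega)$, so this equation holds on all of $M_a$ after extension by zero. The extension has compact support, and hence $W=0$. Lemma~\ref{lem:counting} now gives \eqref{eq:general}.
\end{proof}

In Euclidean space, the theorem moves the term $h_p$ in \eqref{eq:hodge-minmax} from a loss to a gain. We record this for the absolute condition. On a bounded Lipschitz domain the Hodge Laplacian with absolute or relative boundary conditions has compact resolvent \cite{Picard}, so the min--max values $\alpha_j(\V)$ are the eigenvalues $\alpha_j^{(p)}$.

\begin{corollary}\label{cor:hodge}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, let $0\leq p\leq n$, and let $b_p$ be its $p$-th Betti number. For every $s>0$, the absolute Hodge Laplacian on $p$-forms has at least
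\[
b_p+\binom npN_D(s)
\]
eigenvalues in $[0,s]$.
\end{corollary}

\begin{proof}
By the Hodge decomposition on Lipschitz domains \cite[Section~2]{AFW}, the number in question is $b_p+N_{p-1}(s)+N_p(s)$, where $N_{-1}=N_n=0$. Apply Theorem~\ref{thm:general} with $a=0$ in degrees $p-1$ and $p$, and use $\binom{n-1}{p-1}+\binom{n-1}{p}=\binom np$.
\end{proof}

\section{The strict inequality in Euclidean space}\label{sec:strict}

In Euclidean space the direction of the coordinate $r$ is arbitrary. We use this freedom to make the trial space strictly negative.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequality \eqref{eq:main} is the case $a=0$ of Theorem~\ref{thm:general}. It remains to prove strictness.

The adjoint of $d$ on $p$-forms with its maximal domain is $\delta$ on $(p+1)$-forms with its minimal domain. Up to sign, the Hodge star carries the latter to $d$ on $(n-1-p)$-forms with its minimal domain. Thus the absolute eigenvalues in degree $p$ equal the relative eigenvalues in degree $n-1-p$. It suffices to treat the relative condition with $1\leq p\leq n-1$.

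Assume that $k=1$ or $\lambda_{k-1}<\lambda_k$. Put $s:=\lambda_k$ and $\kappa:=\sqrt s$, so that $\sigma=i\kappa$. Extend $\phi:=\phi_k$ by zero. Its Fourier transform $\widehat\phi$ is real-analytic and not identically zero, so $\widehat\phi(\zeta)\neq0$ for some $\zeta\in\R^n$ with $|\zeta|>\kappa$. Choose the orthonormal coordinates $(r,y)$ so that the $r$-component of $\zeta$ equals $\kappa$, and denote the dual variables by $(\tau,\xi)$. Then
\begin{equation}\label{eq:nonvanishing}
\widehat\phi(\kappa,\xi)\neq0
\quad\text{for all $\xi$ in a nonempty open subset of }\R^{n-1}.
\end{equation}

Let $\W$ be the space \eqref{eq:trial} in these coordinates. We claim that $\mathfrak t_s$ is negative on every nonzero element of
\[
Z:=\W+e^{i\kappa r}\N.
\]
Suppose that $\mathfrak t_s[W+\omega]=0$ with $W\in\W$ and $\omega\in e^{i\kappa r}\N$. Each term on the right of \eqref{eq:square} is nonpositive, so each one vanishes. By the assumption on $k$, this means that $W=\phi\,\theta$ for a constant horizontal $p$-form $\theta$, and that
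\begin{equation}\label{eq:null}
\delta_yW+i\kappa\omega''=0.
\end{equation}

Because $\phi\in H^1_0(\Omega)$, equation \eqref{eq:null} holds on $\R^n$ after extension by zero. So does \eqref{eq:components}, since under the relative condition $\omega$ is a graph-norm limit of smooth forms with compact support in $\Omega$. Writing $\iota_\xi$ for contraction with $\xi$ and taking Fourier transforms, we obtain
\begin{equation}\label{eq:fourier}
\kappa\,\widehat{\omega''}=\widehat\phi\,\iota_\xi\theta,
\qquad
(\tau-\kappa)\,\widehat{\omega'}=\xi\wedge\widehat{\omega''}.
\end{equation}
All these transforms are continuous, so we may set $\tau=\kappa$. By \eqref{eq:nonvanishing}, $\xi\wedge\iota_\xi\theta=0$ for an open set of $\xi$. Taking the inner product with $\theta$ gives $\iota_\xi\theta=0$ on this set, and by linearity for all $\xi$. Since $p\geq1$, it follows that $\theta=0$. Then \eqref{eq:fourier} gives $\omega''=0$ and $\omega'=0$, which proves the claim.

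Set $m:=\binom{n-1}{p}k$, and let $\E_s:=\ker(A-s)$, a space of finite dimension $q\geq0$. Adding an element of $\E_s$ does not change the value of $\mathfrak t_s$. Hence $\mathfrak t_s\leq0$ on $Z+\E_s$, and the claim shows that $Z\cap\E_s=\{0\}$. Lemma~\ref{lem:counting}, applied to the $(m+q)$-dimensional space $\W+\E_s$, shows that at least $m+q$ eigenvalues lie in $(0,s]$. Exactly $q$ of them equal $s$. At least $m$ are therefore smaller than $s$, that is, $\alpha^{(p)}_m<\lambda_k$.
\end{proof}

\section*{Statement on AI usage}

This paper, including its proofs, was produced by an AI system. It has not been checked by a human referee.

\end{document}
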